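\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{keyprop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}

\begin{document}

\begin{center}
\Large\textbf{A short proof of the equidistribution of exponential sums\\
over a subgroup of fixed order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
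\end{center}

\bigskip
\noindent\textsc{Abstract.} Untrau proved that exponential sums over the
subgroup of order $d$ modulo a prime power $q$ remain equidistributed when their
coefficients are confined to multiplicative subgroups of size at least
$q^\delta$. His proof quotes a deep estimate of Bourgain. We give a short
self-contained proof of the full theorem, including the case of Bourgain's
estimate that it needs. No theorem of additive combinatorics is assumed: three
applications of the submodularity of Shannon entropy take the place of the usual
machinery, and primes and prime powers are treated together.

\tableofcontents

\section{Introduction}

\subsection{Equidistribution of a subgroup: the example of Gauss sums}

Let $q=p^\alpha$ be a power of an odd prime, with $\alpha\geqslant1$, and put
$R=\Z/q\Z$ and $e(z)=\exp(2i\pi z)$. To a subgroup $H$ of $R^\times$ one
attaches the normalized sums
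\[
\sigma_H(x):=\frac1{|H|}\sum_{h\in H}e\Bigl(\frac{hx}q\Bigr),\qquad x\in R.
\]
The group property and the orthogonality of characters give
\begin{equation}\label{parseval}
\sigma_H(hx)=\sigma_H(x)\quad(h\in H),
\qquad\qquad
\sum_{x\in R}|\sigma_H(x)|^2=\frac q{|H|}.
\end{equation}
Hence $|\sigma_H(\xi)|\leqslant\sqrt q/|H|$ for every unit $\xi$, which says
nothing once $|H|\leqslant\sqrt q$. Cancellation under the sole condition
$|H|\geqslant q^\delta$ was obtained by Bourgain, Glibichuk and Konyagin
\cite{BGK} for prime moduli, by Bourgain and Chang \cite{BC} for moduli with
boundedly many prime factors, and by Bourgain \cite{Bou05} for all moduli.

\subsection{Sums over a subgroup of fixed order}

Fix $d\geqslant1$ and $\mm=(m_1,\dots,m_n)\in\Z^n$, and put $d_i=d/(d,m_i)$. The
next two definitions are those of \cite{Unt}, in a more compact notation.

\begin{defi}
The odd prime power $q=p^\alpha$ is \emph{$d$-admissible} if $d$ divides $p-1$.
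\end{defi}

For such $q$, the solutions of $x^d=1$ in the cyclic group $R^\times$ form a
subgroup of order $d$, and we set
\[
\theta_q(a_1,\dots,a_n):=\sum_{\substack{x\in R^\times\\x^d=1}}
e\Bigl(\frac{a_1x^{m_1}+\dots+a_nx^{m_n}}q\Bigr).
\]

\begin{defi}\label{laurent}
For $\ell\geqslant1$ and $k\geqslant0$, let
$\sum_{0\leqslant j<\varphi(\ell)}c_jx^j\in\Z[x]$ be the remainder of $x^k$
modulo the cyclotomic polynomial $\phi_\ell$, and let $\chi_{\ell,k}$ be the
character $(z_j)_j\mapsto\prod_jz_j^{c_j}$ of the torus $\T^{\varphi(\ell)}$.
For $Z\in\T^{\varphi(d)}$ and $Z_i\in\T^{\varphi(d_i)}$, put
\[
g_d(Z):=\sum_{k=0}^{d-1}\chi_{d,k}(Z),\qquad
f_{d,\mm}(Z_1,\dots,Z_n):=\sum_{k=0}^{d-1}\prod_{i=1}^n\chi_{d_i,k}(Z_i).
\]
\end{defi}

For $\mm=(1)$ and a coefficient running through all of $R$, Duke, Garcia and
Lutz \cite{DGL} and Garcia, Hyde and Lutz \cite{GHL} showed that the sums
$\theta_q$ fill out the image of $g_d$. The case $\mm=(1,-1)$ was studied in
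\cite{visual}. Untrau \cite{Unt} then treated every $\mm$, and allowed the
coefficients to run through small subgroups.

\subsection{Statement of the main result}

\begin{theo}[Untrau, main theorem of \cite{Unt}]\label{main}
Let $\delta>0$. For each $d$-admissible $q$, let $H_q^{(1)},\dots,H_q^{(n)}$ be
subgroups of $(\Z/q\Z)^\times$, and let $(a_1,\dots,a_n)$ be uniformly
distributed on their product. Let $q\to\infty$ through $d$-admissible values.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item If $|H_q^{(i)}|\geqslant q^\delta$ for all $q$ and all $i$, then
$\theta_q(a_1,\dots,a_n)$ converges in law to the pushforward under $f_{d,\mm}$
of the Haar probability measure on $\T^{\varphi(d_1)+\dots+\varphi(d_n)}$.
\item If every $m_i$ is coprime to $d$, and if for each $q$ there is an $i$ with
$|H_q^{(i)}|\geqslant q^\delta$, then $\theta_q(a_1,\dots,a_n)$ converges in law
to the pushforward under $g_d$ of the Haar probability measure on
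$\T^{\varphi(d)}$.
\end{enumerate}
The sums lie in the image of $f_{d,\mm}$ in case $\mathrm{(a)}$ and of $g_d$ in
case $\mathrm{(b)}$, so they become equidistributed in these images for the
stated measures.
\end{theo}

Already for $d=1$ and $\mm=(1)$, the theorem asserts that subgroups of size
$q^\delta$ equidistribute modulo~$1$. This is where the difficulty lies. Both
\cite{Unt} and the later generalization by Kowalski and Untrau \cite[\S4]{KU}
meet it by quoting \cite{Bou05}. We prove the required case of Bourgain's
estimate directly, in the following form.

\begin{keyprop}\label{key}
For every $\delta>0$ there is $\varepsilon=\varepsilon(\delta)>0$ such that
$|\sigma_H(\xi)|\leqslant3q^{-\varepsilon}$ for every odd prime power $q$, every
subgroup $H$ of $R^\times$ with $|H|\geqslant q^\delta$, and every
$\xi\in R^\times$.
\end{keyprop}

Beyond elementary algebra and probability, the proof of Theorem \ref{main} uses
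only Weyl's criterion and the three basic properties of entropy listed in
Section \ref{notations}.

\subsection{Strategy of the proof of Theorem \ref{main}}

Theorem \ref{main} follows from Proposition \ref{key} by Weyl's criterion, as in
\cite{Unt}. For Proposition \ref{key}, the closest earlier argument is the one
for prime moduli in Green's notes \cite{Gre}, which draw on Bourgain
\cite{Bou09} and on notes of Lindenstrauss. We keep its outline. A large value of
$\sigma_H$ produces a set $A$ which hardly grows when one subtracts $bA$ from it,
for many $b\in H$. This property of $b$ survives the ring operations, so it
spreads to every multiplier in $R$. On the other hand, a random multiplier does
not have it.

To carry this out, \cite{Gre} quotes the Balog--Szemer\'edi--Gowers theorem and
Ruzsa's sumset calculus. It then needs Bourgain's additive-multiplicative
refinement of the former to make $A$ independent of $b$. Three changes let us do
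without these results and reach prime powers as well.
\begin{itemize}
\item We take for $A$ the neighbourhood $N(y)$ of a vertex in a graph on which
$H$ acts. Then $bA=N(by)$ is another neighbourhood. A single average over pairs
of neighbourhoods therefore compares $A$ with many of its dilates at once.
\item We measure growth by entropy. That average, the rule for products and the
rule for differences then cost one application of submodularity each.
\item We put only units in the graph. Unless $\sigma_H(\xi)$ vanishes, the
elements of $H$ are distinct modulo $p$, and every division in the proof is by a
unit. No sum-product theorem in $\Z/p^\alpha\Z$ is needed.
\end{itemize}
The sources of the individual steps are given in Remark \ref{credits}.

\paragraph{Structure of the paper.} Section \ref{secreduction} deduces Theorem
\ref{main} from Proposition \ref{key}. Section \ref{seckey} deduces Proposition
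\ref{key} from two propositions on entropy, and Section \ref{secproofs} proves
them. Section \ref{secexample} gives an example.

\subsection{Notations}\label{notations}

\begin{itemize}
\setlength\itemsep{0em}
\item $|A|$ is the cardinality of $A$, $(a,b)$ is a greatest common divisor,
$\varphi$ is Euler's function and $\T$ is the unit circle.
\item For a random variable $U$ with finitely many values,
$\Ent(U):=-\sum_u\Prob(U=u)\log\Prob(U=u)$. The conditional entropy
$\Ent(U\mid V)$ is the mean, over the value of $V$, of the entropy of the
conditional law of $U$.
\item \emph{All logarithms are taken to a base $K\geqslant3$}, which is chosen in
Section \ref{seckey}.
\end{itemize}
We use the following standard facts, which follow from the definition and
Jensen's inequality (see \cite[Chapter 2]{CT}).
\begin{enumerate}[label=(E\arabic*)]
\setlength\itemsep{0em}
\item\label{E1} If $U$ has values in $A$, then
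$-\log\sum_u\Prob(U=u)^2\leqslant\Ent(U)\leqslant\log|A|$, with equalities when
$U$ is uniform on $A$.
\item\label{E2} $\Ent(U,V)=\Ent(V)+\Ent(U\mid V)$.
\item\label{E3} If $W$ is a function of $V$, then
$\Ent(U\mid V)\leqslant\Ent(U\mid W)\leqslant\Ent(U)$.
\end{enumerate}
In particular $\Ent(U,V)\leqslant\Ent(U)+\Ent(V)$, with equality for independent
variables. For independent $R$-valued variables we also get
\begin{equation}\label{monotone}
\Ent(U-V)\geqslant\Ent(U-V\mid V)=\Ent(U).
\end{equation}

\section{Reduction to the key exponential sum estimate}\label{secreduction}

In this section we assume Proposition \ref{key}.

\subsection{Polynomials evaluated at a root of unity}

\begin{lem}\label{cyclo}
Let $q$ be $\ell$-admissible and let $w\in R^\times$ have order $\ell$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item We have $\phi_\ell(w)=0$ in $R$.
\item Fix $\delta>0$ and a non-zero $P\in\Z[x]$ of degree less than
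$\varphi(\ell)$. Then $\sigma_H(P(w))\to0$ as $q\to\infty$, uniformly in $w$ and
in the subgroups $H$ with $|H|\geqslant q^\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The kernel of $R^\times\to(\Z/p\Z)^\times$ is a $p$-group and $p\nmid\ell$,
so $w$ still has order $\ell$ modulo $p$. For each proper divisor $k$ of $\ell$,
the element $w^k-1$ is thus a unit, and so is its factor $\phi_k(w)$. Now cancel
these units in $\prod_{k\mid\ell}\phi_k(w)=w^\ell-1=0$.

(b) Since $\phi_\ell$ is irreducible over $\Q$, we have $u\phi_\ell+vP=C$ for
some $u,v\in\Z[x]$ and some integer $C\geqslant1$. By (a), $t:=(P(w),q)$ divides
$C$. For $q>C$, we may therefore write $P(w)=t\xi$ with $p\nmid\xi$, and
$q':=q/t>1$. Let $H'$ be the image of $H$ modulo $q'$. The fibres of $H\to H'$
have a common size, which is at most $t$. Hence $\sigma_H(P(w))$ equals the sum
$\sigma_{H'}(\xi)$ to the modulus $q'$, and
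$|H'|\geqslant q^\delta/C\geqslant(q')^{\delta/2}$ for large $q$. Proposition
\ref{key} bounds this sum by $3(q/C)^{-\varepsilon(\delta/2)}$.
\end{proof}

\subsection{Proposition \ref{key} implies Theorem \ref{main}}

Let $w\in R^\times$ have order $d$. Then $w_i:=w^{m_i}$ has order $d_i$. Consider
the independent random variables
\[
Z_i:=\bigl(e(a_iw_i^j/q)\bigr)_{0\leqslant j<\varphi(d_i)}\in\T^{\varphi(d_i)}.
\]
Lemma \ref{cyclo} (a) gives $e(a_iw_i^k/q)=\chi_{d_i,k}(Z_i)$. Writing $x=w^k$ in
the definition of $\theta_q$, we obtain
\[
\theta_q(a_1,\dots,a_n)=f_{d,\mm}(Z_1,\dots,Z_n).
\]
In case (b) all the $d_i$ equal $d$, and the right-hand side is
$g_d(Z_1\cdots Z_n)$, with the product taken in $\T^{\varphi(d)}$. As
$f_{d,\mm}$ and $g_d$ are continuous, it suffices to show that
$(Z_1,\dots,Z_n)$ in case (a), and $Z_1\cdots Z_n$ in case (b), converge in law
to Haar measure. By Weyl's criterion, this holds if every non-trivial character
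has expectation tending to $0$.

By independence, such an expectation is a product $\prod_i\E\psi_i(Z_i)$, where
$\psi_i$ is a character of $\T^{\varphi(d_i)}$. If
$\psi_i((z_j)_j)=\prod_jz_j^{y_{i,j}}$ and $P_i=\sum_jy_{i,j}x^j$, then
\[
\E\psi_i(Z_i)=\sigma_{H_q^{(i)}}\bigl(P_i(w_i)\bigr).
\]
In case (a), some $P_i$ is non-zero and all the subgroups have size at least
$q^\delta$. In case (b), the $P_i$ are all the same non-zero polynomial, and for
each $q$ some subgroup has size at least $q^\delta$. Either way, Lemma
\ref{cyclo} (b) makes one factor $o(1)$, and the others have modulus at most
$1$. \qed

\section{The key estimate through entropy}\label{seckey}

\subsection{Submodularity}

\begin{lem}\label{submod}
If $W$ is a function of $U$ and also a function of $V$, then
\[
\Ent(W)\leqslant\Ent(U)+\Ent(V)-\Ent(U,V).
\]
\end{lem}

\begin{proof}
By \ref{E2} and \ref{E3},
\[
\Ent(U,V)-\Ent(V)=\Ent(U\mid V)\leqslant\Ent(U\mid W)=\Ent(U)-\Ent(W).\qedhere
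\]
\end{proof}

For independent $R$-valued variables $X,Y,Z$, the choice $U=(X-Y,Y-Z)$,
$V=(X,Z)$ and $W=X-Z$ gives the triangle inequality
\begin{equation}\label{triangle}
\Ent(X-Z)\leqslant\Ent(X-Y)+\Ent(Y-Z)-\Ent(Y),
\end{equation}
because $(U,V)$ and $(X,Y,Z)$ determine each other.

\subsection{Two propositions on entropy}

\begin{defi}
For a non-empty set $A\subseteq R$ and $\lambda\in R$, put
\[
\rho_A(\lambda):=\Ent(X-\lambda X')-\log|A|,
\]
where $X,X'$ are independent and uniform on $A$. A subset of $R^\times$ is
\emph{separated} if its elements are distinct modulo $p$, that is, if the
difference of any two distinct elements is a unit.
\end{defi}

By \eqref{monotone}, $\rho_A$ is non-negative.

\begin{prop}[Construction of $A$]\label{construction}
Let $q=K^J$, where $K\geqslant3$ is real and $J\geqslant1$ is an integer. Let $H$
be a separated subgroup of $R^\times$ with $|H|\geqslant K$, and suppose that
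$|\sigma_H(\xi)|\geqslant3K^{-1/2^J}$ for some unit $\xi$. Then there is a
non-empty set $A\subseteq R$ such that:
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $\rho_A\leqslant28$ on a set $B\subseteq H$ with $1\in B$ and
$|B|\geqslant|H|/K^2$;
\item $\rho_A(\lambda)\geqslant\log|H|-2$ for some $\lambda\in R$.
\end{enumerate}
\end{prop}

\begin{prop}[Propagation]\label{propagation}
Let $A\subseteq R$ be non-empty. Let $B\subseteq R^\times$ be separated, with
$1\in B$ and $|B|^r\geqslant q$ for an integer $r\geqslant1$. If
$\rho_A\leqslant M$ on $B$, then $\rho_A\leqslant11^rM$ on $R$.
\end{prop}

The proofs are in Sections \ref{secconstruction} and \ref{secpropagation}.

\subsection{Proof of Proposition \ref{key}}

If $H$ is not separated, it contains a non-trivial element congruent to $1$
modulo $p$, so $\alpha\geqslant2$ and $p$ divides $|H|$. Then $H$ contains
$\{1+kq/p:0\leqslant k<p\}$, the only subgroup of order $p$ of the cyclic group
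$R^\times$. The sum over each coset of this subgroup is
$e(h\xi/q)\sum_ke(h\xi k/p)=0$, so $\sigma_H(\xi)=0$.

Now let $H$ be separated, and put
\[
r:=\lceil2/\delta\rceil,\qquad J:=15\,r\,11^r,\qquad
\varepsilon:=\frac1{J2^J},\qquad K:=q^{1/J}.
\]
Suppose that $|\sigma_H(\xi)|>3q^{-\varepsilon}=3K^{-1/2^J}$. Since
$|\sigma_H|\leqslant1$, this forces $K\geqslant3$. In base $K$ we have
\[
\log|H|\geqslant\delta J\geqslant2J/r=30\cdot11^r,
\]
so Proposition \ref{construction} applies. The set $B$ it provides satisfies
$\log|B|\geqslant2J/r-2\geqslant J/r$, whence $|B|^r\geqslant q$. Propositions
\ref{construction} (b) and \ref{propagation} then give
\[
30\cdot11^r-2\leqslant\max_{\lambda\in R}\rho_A(\lambda)\leqslant28\cdot11^r,
\]
which is false because $r\geqslant1$. \qed

\section{Proofs of the propositions on entropy}\label{secproofs}

\subsection{Proof of Proposition \ref{construction}}\label{secconstruction}

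Write $\sigma=\sigma_H$.

\paragraph{A graph on which $H$ acts.} For $0\leqslant j\leqslant J$, let
\[
\eta_j:=3K^{-2^{j-J}},\qquad S_j:=\{x\in R^\times:|\sigma(x)|\geqslant\eta_j\}.
\]
Each $S_j$ contains $\xi$, is a union of cosets of $H$ by \eqref{parseval}, and
has at most $q=K^J$ elements. So $|S_{j+1}|\leqslant K|S_j|$ for some $j<J$. Put
$S:=S_j$, $T:=S_{j+1}$ and $\eta:=\eta_{j+1}$. Then $\eta_j^2=3\eta$ and
$\eta\geqslant1/K\geqslant1/|H|$.

Let $x,y\in S$. Expanding the sums shows that
\[
\sigma(x)\overline{\sigma(y)}=\frac1{|H|}\sum_{h\in H}\sigma(x-hy).
\]
The left-hand side has modulus at least $3\eta$. On the right, the terms for
which $x-hy$ is a unit outside $T$ contribute at most $\eta$. Since $H$ is
separated, $x-hy$ is a non-unit for at most one $h$, which contributes at most
$1/|H|\leqslant\eta$. Hence $x-hy\in T$ for at least
$\eta|H|\geqslant|H|/K$ values of $h$. Summing over the cosets $yH$ in $S$, and
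using the $H$-invariance of $S$ and $T$, we see that the neighbourhoods
$N(x):=\{y\in S:x-y\in T\}$ satisfy
\begin{equation}\label{graph}
|N(x)|\geqslant|S|/K,\qquad N(hx)=hN(x)\qquad(x\in S,\ h\in H).
\end{equation}

\paragraph{Proof of (a).} Put $s:=\log|S|$, so that $\log|T|\leqslant s+1$ and
$\log|N(x)|\geqslant s-1$. For $x,y\in S$, let $D(x,y)=D(y,x)$ be the entropy of
the difference of two independent variables, uniform on $N(x)$ and on $N(y)$. By
\eqref{monotone}, $D(x,y)\geqslant s-1$.

Choose $Y_1$ uniformly in $S$, and then $Y_2$ uniformly in $N(Y_1)$. Given these,
choose $Y_0\in N(Y_1)$ and $Y_3\in N(Y_2)$ uniformly and independently. By
\ref{E2}, $\Ent(Y_0,Y_1,Y_2,Y_3)\geqslant s+3(s-1)$. Each of
\[
U:=(Y_1-Y_0,\ Y_1-Y_2,\ Y_2-Y_3)\in T^3
\qquad\text{and}\qquad V:=(Y_0,Y_3)\in S^2
\]
determines $Y_0-Y_3$, and together they determine $(Y_0,Y_1,Y_2,Y_3)$. So Lemma
\ref{submod} yields
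\[
\E D(Y_1,Y_2)=\Ent(Y_0-Y_3\mid Y_1,Y_2)\leqslant\Ent(Y_0-Y_3)
\leqslant3(s+1)+2s-(4s-3)=s+6.
\]
Fix $x\in S$ for which the mean of $D(x,y)$ over $y\in N(x)$ is at most $s+6$.
The non-negative quantity $D(x,y)-(s-1)$ then has mean at most $7$. By Markov's
inequality, the set
\[
G:=\{y\in N(x):D(x,y)\leqslant s+13\}
\]
has at least $|N(x)|/2\geqslant|S|/K^2$ elements. As $S$ consists of $|S|/|H|$
cosets of $H$, we can fix $y\in G$ with $|G\cap yH|\geqslant|H|/K^2$. Define
\[
A:=N(y),\qquad B:=\{b\in H:by\in G\}.
\]
Then $1\in B$ and $|B|\geqslant|H|/K^2$. For $b\in B$ we have $bA=N(by)$ by
\eqref{graph}, and \eqref{triangle} gives
\[
\rho_A(b)=D(y,by)-\log|A|
\leqslant D(y,x)+D(x,by)-\log|N(x)|-\log|A|\leqslant2(s+13)-2(s-1)=28.
\]

\paragraph{Proof of (b).} Let $X_1,\dots,X_4$ be independent and uniform on $A$.
Each coset of $H$ in $S$ meets a given class modulo $p$ at most once, so
\[
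\Prob(X_2\equiv X_4\bmod p)\leqslant\frac{|S|}{|H||A|}\leqslant\frac K{|H|}.
\]
Also $|\sigma|^2\geqslant1/K$ on $S$, so \eqref{parseval} gives
$|A|\leqslant|S|\leqslant Kq/|H|$. Consider the equation
$X_1-\lambda X_2=X_3-\lambda X_4$. If $X_2-X_4$ is a unit, it has exactly one
solution $\lambda\in R$. Otherwise we use that it determines $X_1$ from
$\lambda,X_2,X_3,X_4$. Therefore
\[
\frac1q\sum_{\lambda\in R}\Prob(X_1-\lambda X_2=X_3-\lambda X_4)
\leqslant\frac1q+\frac K{|H||A|}\leqslant\frac{2K}{|H||A|}
\leqslant\frac{K^2}{|H||A|}.
\]
For some $\lambda$, the lower bound in \ref{E1} thus gives
$\Ent(X_1-\lambda X_2)\geqslant\log|A|+\log|H|-2$. \qed

\subsection{Proof of Proposition \ref{propagation}}\label{secpropagation}

Write $\rho=\rho_A$. We first show that, for $\lambda,\mu\in R$ and
$u\in R^\times$,
\begin{equation}\label{rules}
\rho(u^{-1})=\rho(u),\qquad
\rho(u\lambda)\leqslant\rho(u)+\rho(\lambda),\qquad
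\rho(\lambda-\mu)\leqslant\rho(\lambda)+\rho(\mu)+\rho(1).
\end{equation}
Let $X,X',X''$ be independent and uniform on $A$, and put $a:=\log|A|$.
Multiplication by a unit preserves entropy. So the first rule follows from
$-u(X-u^{-1}X')=X'-uX$, and the second is \eqref{triangle} for the variables $X$,
$uX'$, $u\lambda X''$. For the third, note that each of
\[
U:=(X-\lambda X'',\ X'-\mu X'')\qquad\text{and}\qquad V:=(X-X',\ X'')
\]
determines $W:=X-(\lambda-\mu)X''-X'$, and that together they determine
$(X,X',X'')$. By \eqref{monotone} and Lemma \ref{submod},
\[
a+\rho(\lambda-\mu)\leqslant\Ent(W)
\leqslant\bigl(2a+\rho(\lambda)+\rho(\mu)\bigr)+\bigl(2a+\rho(1)\bigr)-3a,
\]
which proves \eqref{rules}.

For $k\geqslant0$, let $M_k:=11^kM$ and
$L_k:=\{\lambda\in R:\rho(\lambda)\leqslant M_k\}$, so that
$1\in B\subseteq L_k$. We claim that
\begin{equation}\label{growth}
L_{k+1}=R\qquad\text{or}\qquad|L_{k+1}|\geqslant|B|\,|L_k|.
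\end{equation}
Since $B$ is separated and $|B|\geqslant2$, the set
\[
Q:=\Bigl\{\frac{t-t'}{b-b'}:\ t,t'\in L_k,\ b,b'\in B,\ b\neq b'\Bigr\}
\]
is well defined and non-empty. By \eqref{rules}, $\rho\leqslant6M_k$ on $Q$. If
$Q=R$, then $L_{k+1}=R$. Otherwise, because $1$ generates the additive group of
$R$, there is $\lambda\notin Q$ with $\lambda+1\in Q$. The rules \eqref{rules}
give $\rho(\lambda)\leqslant8M_k$, and then $\rho(t-\lambda b)\leqslant11M_k$ for
all $(t,b)\in L_k\times B$. These elements $t-\lambda b$ of $L_{k+1}$ are
pairwise distinct, since a coincidence would put $\lambda$ in $Q$. This proves
\eqref{growth}. By induction $|L_k|\geqslant\min(q,|B|^k)$, and so $L_r=R$. \qed

\paragraph{Conclusion of the proof of Theorem \ref{main}.} Propositions
\ref{construction} and \ref{propagation} are now established. They give
Proposition \ref{key} by Section \ref{seckey}, and hence both cases of Theorem
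\ref{main} by Section \ref{secreduction}.

\subsection{Remarks on the proof and on previous results}

\begin{rem}\label{credits}
Section \ref{secreduction} is a condensed form of the reduction in \cite{Unt},
whose B\'ezout argument comes from \cite{DGL}. The pigeonhole choice of a level
set of $|\sigma_H|$ and the average over $\lambda$ appear, for prime moduli, in
\cite[\S\S3, 6]{Gre}. So do the analogues of \eqref{rules} for cardinalities of
sumsets. The passage from $\lambda+1\in Q$ to $\lambda\notin Q$ is the argument
of Glibichuk and Konyagin \cite[\S3]{GK}, who build on work of Tao and Vu.

Inequality \eqref{triangle} is the entropic triangle inequality of Ruzsa
\cite{Ruz} and Tao \cite{Tao}, with the proof given in \cite[\S2]{Tao}. The bound
on $\E D(Y_1,Y_2)$ through a random path of length three is a form of Tao's
entropic Balog--Szemer\'edi--Gowers lemma \cite[\S3]{Tao}. Inequalities close to
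the third rule in \eqref{rules} are used for integer dilates in \cite{GGMT}, and
entropy is applied to sum-product problems in \cite{MO,GGK}. Our contribution is
to combine these ideas with the symmetry \eqref{graph} and the restriction to
units, which gives a direct proof for all odd prime powers.
\end{rem}

\begin{rem}
The expositions \cite{Kur,Kow} also prove the estimate for prime moduli; they
rely on the Balog--Szemer\'edi--Gowers theorem and on the sum-product theorem of
Bourgain, Katz and Tao. We do not recover the estimate of \cite{Bou05} for
general composite moduli, and our $\varepsilon(\delta)$ is doubly exponentially
small in $1/\delta$. Neither point affects Theorem \ref{main}.
\end{rem}

\section{An example of application}\label{secexample}

Let $q=p^2$ with $p\equiv1\bmod3$, and let $H=\{t^p:1\leqslant t<p\}$ be the
subgroup of $(\Z/p^2\Z)^\times$ that underlies Heilbronn's sums. It is separated
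and has order $p-1<\sqrt q$, so neither \eqref{parseval} nor an estimate for prime
moduli applies to it. Take $d=3$, $\mm=(1,-1)$, $H_q^{(1)}=H$ and
$H_q^{(2)}=\{1\}$. By Theorem \ref{main} (b), the sums
\[
\sum_{\substack{x\in(\Z/p^2\Z)^\times\\x^3=1}}
e\Bigl(\frac{t^px+x^{-1}}{p^2}\Bigr),\qquad1\leqslant t<p,
\]
become equidistributed as $p\to\infty$ for the law of
$z_0+z_1+(z_0z_1)^{-1}$, where $z_0$ and $z_1$ are independent and uniform on
$\T$.

\begin{thebibliography}{GGMT24}
\small

\bibitem[BC06]{BC} J.~Bourgain and M.-C.~Chang.
Exponential sum estimates over subgroups and almost subgroups of $\Z_q^*$, where
$q$ is composite with few prime factors.
\emph{Geom. Funct. Anal.} 16 (2006), 327--366.

\bibitem[BCC$^+$16]{visual} P.~Burkhardt, A.~Z.-Y.~Chan, G.~Currier,
S.~R.~Garcia, F.~Luca and H.~Suh.
Visual properties of generalized Kloosterman sums.
\emph{J. Number Theory} 160 (2016), 237--253.

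\bibitem[BGK06]{BGK} J.~Bourgain, A.~A.~Glibichuk and S.~V.~Konyagin.
Estimates for the number of sums and products and for exponential sums in fields
of prime order. \emph{J. London Math. Soc.} 73 (2006), 380--398.

\bibitem[Bou05]{Bou05} J.~Bourgain.
Exponential sum estimates over subgroups of $\Z_q^*$, $q$ arbitrary.
\emph{J. Anal. Math.} 97 (2005), 317--355.

\bibitem[Bou09]{Bou09} J.~Bourgain.
Multilinear exponential sums in prime fields under optimal entropy condition on
the sources. \emph{Geom. Funct. Anal.} 18 (2009), 1477--1502.

\bibitem[CT06]{CT} T.~M.~Cover and J.~A.~Thomas.
\emph{Elements of information theory}. Second edition, Wiley, 2006.

\bibitem[DGL15]{DGL} W.~Duke, S.~R.~Garcia and B.~Lutz.
The graphic nature of Gaussian periods.
\emph{Proc. Amer. Math. Soc.} 143 (2015), 1849--1863.

\bibitem[GGK26]{GGK} L.~Gavalakis, M.~K.~Goh and I.~Kontoyiannis.
Entropy lower bounds and sum-product phenomena. arXiv:2604.20233.

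\bibitem[GGMT24]{GGMT} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao.
Marton's conjecture in abelian groups with bounded torsion. arXiv:2404.02244.

\bibitem[GHL15]{GHL} S.~R.~Garcia, T.~Hyde and B.~Lutz.
Gauss's hidden menagerie: from cyclotomy to supercharacters.
\emph{Notices Amer. Math. Soc.} 62 (2015), 878--888.

\bibitem[GK07]{GK} A.~A.~Glibichuk and S.~V.~Konyagin.
Additive properties of product sets in fields of prime order.
arXiv:math/0702729.

\bibitem[Gre09]{Gre} B.~Green.
Sum-product phenomena in $\mathbf F_p$: a brief introduction. arXiv:0904.2075.

\bibitem[Kow24]{Kow} E.~Kowalski.
Exponential sums over small subgroups, revisited. arXiv:2401.04756.

\bibitem[KU23]{KU} E.~Kowalski and T.~Untrau.
Ultra-short sums of trace functions. arXiv:2302.13670.

\bibitem[Kur07]{Kur} P.~Kurlberg.
Bounds on exponential sums over small multiplicative subgroups. arXiv:0705.4573.

\bibitem[MO23]{MO} A.~M\'ath\'e and W.~O'Regan.
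Discretised sum-product theorems by Shannon-type inequalities. arXiv:2306.02943.

\bibitem[Ruz09]{Ruz} I.~Z.~Ruzsa.
Sumsets and entropy. \emph{Random Structures Algorithms} 34 (2009), 1--10.

\bibitem[Tao10]{Tao} T.~Tao.
Sumset and inverse sumset theory for Shannon entropy.
\emph{Combin. Probab. Comput.} 19 (2010), 603--639. arXiv:0906.4387.

\bibitem[Unt21]{Unt} T.~Untrau.
Equidistribution of exponential sums indexed by a subgroup of fixed cardinality.
arXiv:2112.05441.

\end{thebibliography}

\end{document}
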